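\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bk}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{{\rm Dom}_1}
\newenvironment{proof}{\noindent{\bf Proof:} }{\hfill$\square$\medskip}

\begin{document}
\title{Anti-selfdual Lagrangians beyond reflexivity: The exact range of the variational principle and of the sum theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Ghoussoub's variational principle says that, on a reflexive space and under a local boundedness condition, the functional $I(x)=L(x,\Lambda x)$ has minimum zero whenever $L$ is an anti-selfdual (ASD) Lagrangian and $\Lambda$ is skew-adjoint. We determine what happens on an arbitrary Banach space. With no compactness or coercivity assumption, $\inf I$ is at most one half of a double limit index of the set where $L(x,\Lambda x+p)$ is negative. The constant $\frac12$ is optimal in every nonreflexive space. The principle holds for all Lagrangians with states in a closed convex set $C$ if and only if the bounded subsets of $C$ are relatively weakly compact. Every other $C$ carries a coercive ASD Lagrangian with $L(x,p)+\bk xp\ge1$ everywhere. The same condition on $C$ is necessary and sufficient for Rockafellar's sum theorem to hold for all maximal monotone operators with domain in $C$. In particular the sum theorem, recently disproved by Yang on spaces having $c_0$ or $\ell^1$ as a subspace or a quotient, fails on \emph{every} nonreflexive space, even with a bounded domain. We also show that every Banach space of type (D) is reflexive, as Borwein and Yao had suggested.

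\tableofcontents

\section{Introduction}
Consider the integral equation
\begin{equation}\label{entropy}
\log u(s)+\int_0^1k(s,t)u(t)\,dt=f(s),\qquad 0<s<1,
\end{equation}
where $f$ and $k$ are bounded and measurable, and $k(s,t)=-k(t,s)$. It has the form $-\Lambda u\in\partial\varphi(u)$, with $\varphi$ convex and $\Lambda$ skew-adjoint. Following Brezis and Ekeland \cite{BE}, one can look for a solution as a zero of the nonnegative functional $\varphi(u)+\varphi^*(-\Lambda u)$. The difficulty is to show that the infimum is zero.

Ghoussoub \cite[Proposition 2.1 and Theorem 4.1]{G1} found the reason why it should be. Let $X$ be a reflexive Banach space, and let $L$ be \emph{anti-selfdual} on $X\times X^*$, meaning that $L^*(p,x)=L(-x,-p)$. Let $\Lambda:X\to X^*$ be bounded and skew-adjoint, and suppose that
\begin{equation}\tag{H}\label{H}
\hbox{for some $x_0\in X$, the map $p\mapsto L(x_0,\Lambda x_0+p)$ is bounded above near $0$.}
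\end{equation}
Then $I(x)=L(x,\Lambda x)$ attains its infimum, and this infimum is zero. This has remained the basic form of the principle (see \cite{G2} and \cite[Theorem 2.2]{GMZ}). It does not apply to (\ref{entropy}) in its natural space, which is $L^1$.

What is known without reflexivity comes mostly from the theory of monotone operators. On a reflexive space, selfdual functions represent maximal monotone operators, by a theorem of Burachik and Svaiter \cite{BuS}. Marques Alves and Svaiter \cite{MS1} extended this to general spaces by assuming an additional inequality on $X^*\times X^{**}$, and the operators so obtained are of Gossez's type (D) \cite{MS2}. Operators not of this type were found on $\ell^1$ \cite{Go}, on $c_0$ \cite{BS}, and on all spaces containing one of these, the James space, or its dual \cite{BBWY}. Whether they exist on every nonreflexive space was left open \cite{Bo,BY}.

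More recently, Yang \cite{Y} disproved Rockafellar's sum conjecture, and Bo\c t \cite{Bot} gave a simplified example on $c_0$, emphasizing that the closure of its domain is not convex. Yang's examples cover the spaces with a subspace or a quotient isomorphic to $c_0$ or $\ell^1$. They characterize reflexivity among Banach lattices and among spaces with an unconditional basis. They do not reach, for instance, spaces of codimension one in their bidual, a case listed as a problem in \cite[P099]{LZ}.

In this paper we find the exact range of Ghoussoub's principle, and we settle these two questions by the same method. The main results are the following.
\begin{enumerate}
\item On any Banach space, and assuming only that $I\not\equiv+\infty$,
\[
0\le\inf I\le\tfrac12\,\gamma\big(\{(x,p);\ L(x,\Lambda x+p)<0\}\big),
\]
where $\gamma$ measures the failure of two limits to commute. The same index gives a necessary and sufficient condition for $\inf I=0$ (Theorem \ref{gap}). The constant $\frac12$ cannot be lowered in any nonreflexive space (Theorem \ref{sharp}).
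\item The principle holds for all ASD Lagrangians with states in a closed convex set $C$ if and only if the bounded subsets of $C$ are relatively weakly compact (Theorem \ref{main}). Otherwise a single Lagrangian violates it for all operators $\Lambda$ and all right-hand sides at once (Theorem \ref{total}).
\item The same sets $C$ are exactly those on which the sum theorem holds. Consequently each of the following characterizes reflexivity: the sum theorem, the convexity of closures of domains, the convexity of closures of ranges, and type (D) (Corollary \ref{reflexive}).
\end{enumerate}

Section 2 contains the positive form of the principle, which rests on convex duality. In section 3 we construct ASD Lagrangians from partial data and prove that the constant is optimal. The main new tool comes in section 4. It is a family of nonlinear monotone maps, defined through tail distribution functions, on a simplex that can be found in every bounded closed convex set that is not weakly compact. Section 5 deals with maximal monotone operators, and section 6 collects the characterizations.

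\section{Basic variational properties of ASD Lagrangians on a general Banach space}
Throughout, $X$ is a real Banach space and $Z=X\times X^*$. For $z=(x,p)$ and $w=(y,q)$ in $Z$, and for $L:Z\to\R\cup\{+\infty\}$, put
\[
[z,w]=\bk xq+\bk yp,\qquad L^\#(z)=\sup_{w\in Z}\{-[z,w]-L(w)\}=L^*(-p,-x).
\]
We say that $L$ is \emph{anti-selfdual} (ASD) if $L=L^\#$ on $Z$. Such an $L$ is proper, convex and lower semi-continuous, and
\begin{equation}\label{FY}
L(z)+L(w)+[z,w]\ge0\quad\hbox{for all }z,w\in Z.
\end{equation}
In particular $L(x,p)\ge-\bk xp$. The \emph{state set} of $L$ is
\[
\Dom L=\{x\in X;\ L(x,p)<+\infty\hbox{ for some }p\}.
\]
If $\varphi$ is proper, convex and lower semi-continuous, then $\varphi(x)+\varphi^*(-p)$ is ASD. We shall use two instances of this:
\[
Q(x,p)=\tfrac12\|x\|^2+\tfrac12\|p\|^2,\qquad L_D(x,p)=\iota_D(x)+\sup_{y\in D}\bk y{-p},
\]
where $D$ is nonempty, closed and convex, and $\iota_D$ is $0$ on $D$ and $+\infty$ elsewhere.

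A bounded linear operator $\Lambda:X\to X^*$ is \emph{skew-adjoint} if $\bk x{\Lambda x}=0$ for all $x$. In that case $(x,p)\mapsto(x,\Lambda x+p)$ is a bijection of $Z$ that preserves $[\cdot,\cdot]$. Hence $L_\Lambda(x,p)=L(x,\Lambda x+p)$ is ASD whenever $L$ is, with the same state set.

For $K\subset X$ we write $|p|_K=\sup_{x\in K}|\bk xp|$. The following index is modelled on Grothendieck's double limit criterion \cite{Gr}.

\begin{definition}\label{index}\rm
For $S\subset Z$, let $\gamma(S)$ be the supremum of all $\theta>0$ with the following property: for every weakly compact $K\subset X$, there is a sequence $(x_n,p_n)$ in $S$ such that
\[
|p_n|_K\to0,\qquad\lim_{j\to\infty}\bk{x_i}{p_j}=0\ \hbox{ for each }i,\qquad\bk{x_i}{p_j}\ge\theta\ \hbox{ for all }i>j.
\]
If there is no such $\theta$, put $\gamma(S)=0$.
\end{definition}

\begin{theorem}\label{gap}
Let $L$ be an ASD Lagrangian on a Banach space $X$, let $\Lambda$ be skew-adjoint, and suppose that $m=\inf_{x}L(x,\Lambda x)<+\infty$. Put $S_\mu=\{z\in Z;\ L_\Lambda(z)<-\mu\}$. Then
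\[
\gamma(S_\mu)\ge2m\ \hbox{ if }0\le\mu<m,\qquad\gamma(S_\mu)=0\ \hbox{ if }\mu>m.
\]
In particular, $m=0$ if and only if $\gamma(S_\mu)=0$ for every $\mu>0$, and in all cases
\begin{equation}\label{half}
0\le m\le\tfrac12\gamma(S_0).
\end{equation}
\end{theorem}
\begin{proof}
Replacing $L$ by $L_\Lambda$, we may take $\Lambda=0$. By (\ref{FY}), $m\ge0$.

Suppose that $0\le\mu<m$. Give $X^*$ the topology of uniform convergence on the weakly compact subsets of $X$. By the theorems of Krein and of Mackey--Arens, its dual is $X$. We claim that $(0,-m)$ is in the closure of the convex set
\[
E=\{(p,t)\in X^*\times\R;\ L(x,p)<t\hbox{ for some }x\}.
\]
If not, there are $y\in X$ and $\alpha,\beta\in\R$ with $\bk yp+\alpha t\ge\beta>-\alpha m$ on $E$. Since $(0,m+1)\in E$, we have $\alpha>0$, and we may take $\alpha=1$. Then
\[
L(y,0)=\sup_{x,p}\{-\bk yp-L(x,p)\}\le-\beta<m,
\]
a contradiction. This proves the claim.

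Let $K$ be weakly compact and let $0<\eps<m-\mu$. By the claim, we can choose $(x_n,p_n)$ inductively so that
\[
L(x_n,p_n)<-m+\eps,\qquad|p_n|_{K\cup\{x_1,\dots,x_{n-1}\}}\le\eps/n.
\]
These points lie in $S_\mu$. For $i>j$, inequality (\ref{FY}) gives
\[
\bk{x_i}{p_j}\ge2m-2\eps-\bk{x_j}{p_i}\ge2m-3\eps.
\]
As $\eps$ is arbitrarily small, $\gamma(S_\mu)\ge2m$.

Now suppose that $\gamma(S_\mu)>0$. Given $x\in X$, apply Definition \ref{index} with $K=\{x\}$. By (\ref{FY}), $L(x,0)\ge\mu-\bk x{p_n}\to\mu$. Hence $m\ge\mu$.
\end{proof}

Say that a closed convex set is \emph{boundedly weakly compact} if its bounded subsets are relatively weakly compact.

\begin{corollary}\label{principle}
Let $L$ be ASD on a Banach space $X$, let $\Lambda$ be skew-adjoint, and put $I(x)=L(x,\Lambda x)$. Suppose that one of the following holds.
\begin{enumerate}
\item[\rm(i)] $I\not\equiv+\infty$, and for some weakly compact $K_0\subset X$ the set
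\[
K_1=\{x\in X;\ L(x,\Lambda x+p)\le1\hbox{ for some $p$ with }|p|_{K_0}\le1\}
\]
is relatively weakly compact.
\item[\rm(ii)] Condition \eqref{H} holds, and $\Dom L$ lies in a boundedly weakly compact closed convex set $C$.
\end{enumerate}
Then there is $\bar x\in X$ such that
\[
I(\bar x)=\inf_XI=0\qquad\hbox{and}\qquad(-\Lambda\bar x,-\bar x)\in\partial L(\bar x,\Lambda\bar x).
\]
\end{corollary}
\begin{proof}
Assume (i), and let $K$ be a weakly compact set containing $K_0\cup K_1$. If $(x_n,p_n)\in S_0$ and $|p_n|_K\to0$, then $x_n\in K$ for large $n$, and so $\bk{x_{j+1}}{p_j}\to0$. Thus $\gamma(S_0)=0$, and $\inf I=0$. The infimum is attained at some $\bar x$, because $I$ is weakly lower semi-continuous and $\{I\le1\}\subset K$. For $\bar z=(\bar x,\Lambda\bar x)$ we have $L(\bar z)=[\bar z,\bar z]=0$. So (\ref{FY}) reads $L(z)\ge L(\bar z)-[z-\bar z,\bar z]$, which is the stated inclusion.

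Assume (ii), say $L_\Lambda(x_0,q)\le c$ for $\|q\|\le r$. Then $I(x_0)<+\infty$, and (\ref{FY}) gives $L_\Lambda(x,p)\ge r\|x\|-c-\bk{x_0}p$. With $K_0=\{x_0\}$, the set $K_1$ is therefore a bounded subset of $C$, and (i) holds.
\end{proof}

The case $C=X$ of (ii) is Ghoussoub's principle as recalled in the introduction.

\subsubsection*{Example 1: An equation in $L^1$}
On $X=L^1(0,1)$, let $\varphi(u)=\int_0^1(u\log u-u-fu)\,ds$ for $u\ge0$, and $\varphi(u)=+\infty$ otherwise. Then $\varphi^*(p)=\int_0^1e^{p+f}ds\ge0$, and the sublevel sets of $\varphi$ are weakly compact by the Dunford--Pettis theorem. Let $\Lambda$ be the operator with kernel $k$. Condition (i) holds for $\varphi(u)+\varphi^*(-p)$ with $K_0=\{0\}$. Hence
\[
I(u)=\int_0^1\big(u\log u-u-fu+e^{f-\Lambda u}\big)\,ds
\]
has minimum zero on the positive cone. By the equality case of Young's inequality, a minimizer solves (\ref{entropy}).

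\begin{remark}\rm
On reflexive spaces, \cite{G1} needs only the partial identity $L^*(0,x)=L(-x,0)$ when $\Lambda=0$. On any other space this is too weak, even for a state set reduced to a point. Indeed, if $\xi\in X^{**}\setminus X$, then $L(x,p)=\iota_{\{0\}}(x)+\max\{1+\bk\xi p,-1\}$ satisfies \eqref{H}, while $L^*(0,x)=L(-x,0)=\iota_{\{0\}}(x)+1$ on $X$.
\end{remark}

\section{Extension properties of ASD Lagrangians}
\subsection{ASD Lagrangians with prescribed upper bounds}
Call a set ${\cal S}\subset Z\times\R$ \emph{admissible} if
\[
t+t'+[z,z']\ge0\quad\hbox{for all }(z,t),(z',t')\in{\cal S},
\]
including the case where the two pairs coincide. The next proposition is a version of the minimality argument of Svaiter \cite{Sv} and Penot \cite{Pe}.

\begin{proposition}\label{ext}
If $\cal S$ is admissible, there is an ASD Lagrangian $L$ such that $L(z)\le t$ for all $(z,t)\in{\cal S}$.
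\end{proposition}
\begin{proof}
Consider the functions $L:Z\to\R\cup\{+\infty\}$ that satisfy (\ref{FY}) and the required bounds. One of them is $z\mapsto\inf\{t;\ (z,t)\in{\cal S}\}$. All of them are bounded below by $-\frac12[z,z]$, so the pointwise infimum of a chain is again in the family. By Zorn's lemma there is a minimal element $L$.

By (\ref{FY}), $L^\#\le L$. Lowering the value of $L$ at a single point $z$ to $\max\{L^\#(z),-\frac12[z,z]\}$ preserves (\ref{FY}). By minimality,
\[
L(z)=\max\{L^\#(z),-\tfrac12[z,z]\}\quad\hbox{for all }z.
\]
Hence $L\not\equiv+\infty$, so that $L^\#>-\infty$, and $L$ and $L^\#$ are finite at the same points. Since $L(z)+L^\#(w)+[z,w]\ge0$ for all $z,w$, the function $\frac12(L+L^\#)$ also satisfies (\ref{FY}). It lies below $L$, so it equals $L$. Thus $L=L^\#$.
\end{proof}

Since $\#$ reverses inequalities, we also note that for ASD Lagrangians $L,M$ and $\beta\in\R$,
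\begin{equation}\label{sandwich}
L\le M+\beta\quad\hbox{implies}\quad L\ge M-\beta.
\end{equation}

\subsubsection*{Example 2: Growth of $I$ cannot replace condition (H)}
Superlinear growth of $I$ appears as an alternative hypothesis in \cite[Theorem 4.1(A)]{G1}. Taken alone it is not sufficient, even on $X=\ell^2$, and this is why we work with \eqref{H}.

Let $(p_n)$ be a dense and linearly independent sequence in $\ell^2$. Choose $x_n$ inductively so that $\bk{x_n}{p_n}\ge1$ and $\bk{x_n}{p_j}+\bk{x_j}{p_n}\ge2$ for $j<n$. The pairs
\[
\big((x_n,p_n),\tfrac12\|p_n\|^2-1\big)\quad(n\ge1),\qquad\big((x,0),\tfrac12\|x\|^2+1\big)\quad(x\in\ell^2)
\]
form an admissible set, the condition between the two families being $\frac12\|x+p_n\|^2\ge0$. The resulting ASD Lagrangian satisfies
\[
1+\tfrac12\|x\|^2\ge L(x,0)\ge\sup_n\{1-\tfrac12\|p_n\|^2-\bk x{p_n}\}=1+\tfrac12\|x\|^2.
\]
So $L(\cdot,0)$ has quadratic growth, and its minimum is $1$.

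\subsection{James systems and the optimal constant}
A \emph{James system} is a pair of bounded sequences $(e_n)_{n\ge1}$ in $X$ and $(f_n)_{n\ge1}$ in $X^*$ with
\[
\bk{e_k}{f_n}=1\ \hbox{ if }k\ge n,\qquad\bk{e_k}{f_n}=0\ \hbox{ if }k<n.
\]
Then $\bk x{f_n}\to0$ for every $x$ in the closed linear span of the $e_k$. The next lemma is a form of the classical criterion of Pt\'ak \cite{Pt} and James \cite{J}. We include a proof, since we need exact equalities with the $e_n$ in a given set.

\begin{lemma}\label{james}
If $B\subset X$ is bounded and not relatively weakly compact, there is a James system with all $e_n\in B$, and such that $0$ is a weak$^*$ cluster point of $(f_n)$.
\end{lemma}
\begin{proof}
The weak$^*$ closure of $B$ in $X^{**}$ contains a point $\xi$ with $d={\rm dist}(\xi,X)>0$. For a finite dimensional subspace $F\subset X$, the norm of $\xi$ on $F^\perp$ is ${\rm dist}(\xi,F)\ge d$. So we can choose alternately $g_n\in X^*$ and $e_n\in B$ with
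\[
\|g_n\|\le2/d,\quad\bk\xi{g_n}=1,\quad\bk{e_k}{g_n}=0\ \ (k<n),\quad|\bk{e_n}{g_i}-1|\le4^{-n}\ \ (i\le n).
\]
Let $bv$ be the space of sequences $(s_k)_{k\ge1}$ with finite norm $\sum_k|s_k-s_{k-1}|$, where $s_0=0$. Define $\Sigma,U:\ell^1\to bv$ by
\[
(\Sigma\alpha)_k=\sum_{i\le k}\alpha_i,\qquad(U\alpha)_k=\sum_{i}\alpha_i\bk{e_k}{g_i}.
\]
Then $\Sigma$ is a surjective isometry and $\|U-\Sigma\|\le2\sum_k4^{-k}=\frac23$. So $U$ is invertible and $\|U^{-1}\|\le3$. Let $\alpha^n$ be the preimage under $U$ of the characteristic sequence of $\{k\ge n\}$, and put $f_n=\sum_i\alpha^n_ig_i$. This gives a James system. A weak$^*$ cluster point of $(f_n)$ vanishes at every $e_k$, so we may subtract it from all the $f_n$.
\end{proof}

\begin{theorem}\label{sharp}
Let $X$ be nonreflexive and let $\eps>0$.
\begin{enumerate}
\item[\rm(1)] There is an ASD Lagrangian $L$ with $|L-Q|\le\eps$ on $Z$ and $\min_xL(x,0)>0$.
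\item[\rm(2)] There is an ASD Lagrangian $L$ with $\min_xL(x,0)=1$ and $\gamma(\{L<0\})\le2+\eps$.
\end{enumerate}
In particular the constant $\frac12$ in (\ref{half}) is optimal on $X$.
\end{theorem}
\begin{proof}
Take a James system as in Lemma \ref{james}, and put $z_n=(e_n,2f_n)$. Then $[z_n,z_k]\ge2$ for all $n,k$. Let $M\ge0$ be an ASD Lagrangian such that $\beta=1+\sup_nM(z_n)$ is finite. The pairs
\[
(z_n,-1)\quad(n\ge1),\qquad((0,0),1),\qquad(z,M(z)+\beta)\quad(M(z)<+\infty)
\]
form an admissible set, by (\ref{FY}) for $M$. Proposition \ref{ext} and (\ref{sandwich}) give an ASD Lagrangian $L$ with $M-\beta\le L\le M+\beta$, with $L(0,0)\le1$, and with
\begin{equation}\label{lower}
L(x,p)\ge1-2\bk x{f_n}-\bk{e_n}p\quad\hbox{for all }n.
\end{equation}
Since $0$ is a weak$^*$ cluster point of $(f_n)$, we get $\min_xL(x,0)=L(0,0)=1$.

(1) Take $M=Q$, and replace $L$ by the ASD Lagrangian $\rho^2L(\cdot/\rho)$, where $\rho^2\beta=\eps$.

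(2) Let $\lambda=1/\eps$, let $D$ be the closed convex hull of all the points $e_k$ and $-\lambda e_k$, and take $M=L_D$. Then $M\ge0$ because $0\in D$, and $\beta=1+2\lambda$. If $L(x,p)<0$, then $L_D(x,p)<\beta$. Hence $x\in D$ and
\begin{equation}\label{bounds}
-\beta\le\bk{e_k}p\le\beta/\lambda=2+\eps\quad\hbox{for all }k.
\end{equation}
Moreover (\ref{lower}) shows that $\bk{e_k}p\ge0$ for all but finitely many $k$.

Consider a sequence $(x_n,p_n)$ in $\{L<0\}$ as in Definition \ref{index}, for a number $\theta$ and the compact set $K=\{0\}\cup\{e_k/k;\ k\ge1\}$. Approximate $x_i$ within $1/i$ by a finite convex combination $\sum_ka_k^ie_k+\sum_kb^i_k(-\lambda e_k)$. Along a subsequence of the indices $i$, we have $b^i_k\to b_k$ for each $k$, and $\sum_kb_k\le1$. Fix $j$ and let $i\to\infty$. Only finitely many of the numbers $\bk{e_k}{p_j}$ are negative, so
\[
\theta\le2+\eps+\lambda\sum_kb_k\max\{-\bk{e_k}{p_j},0\}.
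\]
As $j\to\infty$ we have $\bk{e_k}{p_j}\to0$ for each $k$. The sum tends to $0$ by (\ref{bounds}) and dominated convergence, and so $\theta\le2+\eps$.
\end{proof}

\section{ASD Lagrangians on the simplex of a James system}
Theorem \ref{sharp} leaves room for a weaker principle: the infimum over $x$ of $L(x,p)+\bk xp$ might still vanish for some right-hand sides $p$. We now show that even this fails.

\subsection{Monotone maps associated to tail functions}
Fix a James system, and call $\Delta=\overline{\rm conv}\{e_k;\ k\ge1\}$ its \emph{simplex}. For $x\in\Delta$, the numbers $x(k)=\bk x{f_k-f_{k+1}}$ are nonnegative. Their sum is $1$, because $\bk x{f_1}=1$ and $\bk x{f_n}\to0$. If finite convex combinations of the $e_k$ converge to $x$, their weights converge pointwise to this probability vector, and hence in $\ell^1$. Therefore $x=\sum_kx(k)e_k$.

The \emph{tail function} $u_x:[1,\infty)\to[0,1]$ is the function that is affine on each $[k,k+1]$ and satisfies $u_x(k)=\bk x{f_k}$. It is nonincreasing, it goes from $1$ to $0$, and $|\dot u_x|=x(k)$ on $(k,k+1)$.

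Let $F:[0,1]\to[0,\infty)$ be nonincreasing, and let $a\in\Delta$. The numbers $s_k=\int_k^{k+1}F(u_a(t))\,dt$ are nondecreasing and bounded by $F(0)$. With $s_0=0$, the series
\[
P_Fa=\sum_{n\ge1}(s_n-s_{n-1})f_n
\]
therefore converges absolutely in $X^*$. We have $\bk{e_k}{P_Fa}=s_k$, and so
\begin{equation}\label{PF}
\bk b{P_Fa}=\int_1^\infty F(u_a(t))\,|\dot u_b(t)|\,dt\ \ge0\qquad\hbox{for all }a,b\in\Delta.
\end{equation}

\begin{lemma}\label{tail}
Let $F$ be as above, and let $a,b,x\in\Delta$.
\begin{enumerate}
\item[\rm(1)] $\bk a{P_Fa}=\int_0^1F$.
\item[\rm(2)] If $0<\eps<1$ and $a_N=(1-\eps)x+\eps e_N$, then $\lim_{N\to\infty}\bk x{P_Fa_N}=\frac1{1-\eps}\int_\eps^1F$.
\item[\rm(3)] If $F$ is convex and $C^1$, then $\bk b{P_Fa}+\bk a{P_Fb}\ge2\int_0^1F$. In other words, $-P_F$ is monotone.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Substitute $s=u_a(t)$ in (\ref{PF}).

(2) On $[1,N]$ we have $u_{a_N}=\eps+(1-\eps)u_x$. The integral in (\ref{PF}) over $[N,\infty)$ is at most $F(0)u_x(N)$, which tends to $0$. So the limit is $\int_0^1F(\eps+(1-\eps)s)\,ds$.

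(3) On $[0,1]^2$ consider the symmetric function
\[
\Phi(r,s)=\int_0^rF+\int_0^sF-\tfrac12(r-s)\big(F(r)-F(s)\big).
\]
By convexity,
\[
\partial_r\Phi(r,s)=\tfrac12F(s)+\tfrac12\big(F(r)+(s-r)F'(r)\big)\le F(s),
\]
and likewise $\partial_s\Phi(r,s)\le F(r)$. Integrating along the path $t\mapsto(u_a(t),u_b(t))$ gives
\[
2\int_0^1F=\Phi(1,1)-\Phi(0,0)\le\int_1^\infty\big(F(u_b)|\dot u_a|+F(u_a)|\dot u_b|\big)\,dt,
\]
and we conclude by (\ref{PF}).
\end{proof}

We shall apply the lemma to bounded modifications of $s^{-1/2}$, for which
\begin{equation}\label{root}
\frac1{1-\eps}\int_\eps^1s^{-1/2}\,ds=\frac2{1+\sqrt\eps}\le2-\sqrt\eps.
\end{equation}
The idea is that moving a mass $\eps$ of $x$ to a distant vertex changes the value of any fixed functional by $O(\eps)$, whereas its effect on the pairing with $P_F$ is much larger.

\subsection{An ASD Lagrangian with a uniform gap}
\begin{theorem}\label{total}
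Let $\Delta$ be the simplex of a James system. There is an ASD Lagrangian $L$ such that $L_\Delta-3\le L\le L_\Delta+3$ and
\[
L(x,p)+\bk xp\ge1\quad\hbox{for all }(x,p)\in X\times X^*.
\]
In particular $\Dom L=\Delta$ is bounded. For every skew-adjoint $\Lambda$, condition \eqref{H} holds and $\inf_xL(x,\Lambda x)\ge1$.
\end{theorem}
\begin{proof}
For $0<\eps<1$, define the nonincreasing function
\[
F_\eps(s)=216/\eps^2\ \hbox{ if }0\le s\le\eps,\qquad F_\eps(s)=s^{-1/2}\ \hbox{ if }\eps<s\le1,
\]
and write $P_\eps$ for $P_{F_\eps}$. We claim that
\begin{equation}\label{six}
\bk b{P_\eps a}+\bk a{P_{\eps'}b}\ge6\qquad\hbox{for all }a,b\in\Delta\hbox{ and }\eps,\eps'\in(0,1).
\end{equation}
By symmetry we may assume $\eps'\le\eps$. Put $\eta=\eps^2/36$. Then $F_\eps=6/\eta$ on $[0,\eps]$, and $F_{\eps'}\ge6/\eps$ on $[0,\eta]$. Let $T$ be the first time at which both $u_a\le\eps$ and $u_b\le\eta$. By continuity, either $u_a(T)=\eps$ or $u_b(T)=\eta$. Keeping only the integrals over $[T,\infty)$ in (\ref{PF}), we get
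\[
\bk b{P_\eps a}+\bk a{P_{\eps'}b}\ge\frac6\eta\,u_b(T)+\frac6\eps\,u_a(T)\ge6.
\]

Now consider the pairs
\[
\big((a,P_\eps a),-3\big)\quad(a\in\Delta,\ 0<\eps<1),\qquad\big(w,L_\Delta(w)+3\big)\quad(w\in\Delta\times X^*).
\]
The admissibility condition holds within the first family by (\ref{six}), and within the second by (\ref{FY}). Between the two families, with $w=(y,q)$, it reads
\[
\big(L_\Delta(y,q)+\bk aq\big)+\bk y{P_\eps a}\ge0,
\]
and both terms are nonnegative. Let $L$ be given by Proposition \ref{ext}. The comparison with $L_\Delta$ follows from (\ref{sandwich}).

If $x\notin\Delta$, then $L(x,p)=+\infty$. If $x\in\Delta$, apply (\ref{FY}) to $(x,p)$ and $(a_N,P_\eps a_N)$, where $a_N=(1-\eps)x+\eps e_N$. This gives
\[
L(x,p)+\bk xp\ge3-\bk x{P_\eps a_N}+\bk{x-a_N}p.
\]
Let $N\to\infty$. By Lemma \ref{tail}(2) and (\ref{root}), the left side is at least $1-\eps\|p\|\,{\rm diam}\,\Delta$. Finally let $\eps\to0$.
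\end{proof}

\section{ASD Lagrangians and maximal monotone operators}
We identify a set-valued operator $A:X\to X^*$ with its graph, and write $D(A)$ for its domain. A point $(x,p)$ is \emph{monotonically related} to $A$ if $\bk{x-y}{p-q}\ge0$ for all $(y,q)\in A$. A monotone operator is maximal exactly when it contains all such points. Rockafellar \cite{R1} proved that, on a reflexive space, the sum of two maximal monotone operators $A$ and $B$ is maximal provided
\begin{equation}\label{CQ}
D(A)\cap{\rm int}\,D(B)\ne\emptyset.
\end{equation}

\subsection{A variational proof of the sum theorem}
As in \cite{G1}, put $(L\oplus M)(x,p)=\inf_r\{L(x,r)+M(x,p-r)\}$. We use a theorem of Simons and Z\u alinescu \cite[Theorem 4.2]{SZ}, valid in all Banach spaces. If $L,M$ are proper, convex and lower semi-continuous, if $L\oplus M>-\infty$, and if $\Dom L-\Dom M$ is a neighborhood of $0$, then
\[
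(L\oplus M)^*(p,x)=\min_{r\in X^*}\{L^*(r,x)+M^*(p-r,x)\}.
\]
When $L$ and $M$ are ASD we have $(L\oplus M)(x,p)\ge-\bk xp$. Under the neighborhood condition, the formula then says that $L\oplus M$ is ASD and that the infimum defining it is attained. With Corollary \ref{principle} in hand, the reflexive argument of \cite{SZ} carries over.

\begin{proposition}\label{sum}
Let $A,B$ be maximal monotone operators on a Banach space that satisfy (\ref{CQ}). If $D(A)$ lies in a boundedly weakly compact closed convex set $C$, then $A+B$ is maximal monotone.
\end{proposition}
\begin{proof}
By translation, it is enough to show that $(0,0)\in A+B$ when $(0,0)$ is monotonically related to $A+B$.

The pairs $((y,-q),\bk yq)$ with $(y,q)\in A$ form an admissible set. Let $M_A$ be an ASD Lagrangian given by Proposition \ref{ext}, so that $D(A)\subset\Dom M_A$. Suppose that the number $c=M_A(x,-p)-\bk xp\ge0$ is finite. By (\ref{FY}),
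\[
\bk{x-y}{p-q}\ge-c\quad\hbox{for all }(y,q)\in A.
\]
If $c=0$, then $(x,p)\in A$. In any case $x\in C$. Indeed, otherwise there is $g\in X^*$ with $\bk{x-y}g\ge1$ for all $y\in C$, and maximality gives $(x,p+cg)\in A$, which is absurd. So $\Dom M_A\subset C$. Define $M_B$ in the same way.

The Lagrangian $N=(M_A\oplus M_B)\oplus Q$ is ASD and has its states in $C$. It satisfies \eqref{H} with $\Lambda=0$, because $Q$ is bounded on bounded sets. By Corollary \ref{principle}, there are $\bar x,p_1,p_2$ such that
\[
M_A(\bar x,-p_1)+M_B(\bar x,-p_2)+Q(\bar x,p_1+p_2)=0.
\]
The three terms are at least $\bk{\bar x}{p_1}$, $\bk{\bar x}{p_2}$ and $-\bk{\bar x}{p_1+p_2}$ respectively, so equality holds in each. Hence $(\bar x,p_1+p_2)\in A+B$, and $Q(\bar x,p_1+p_2)=-\bk{\bar x}{p_1+p_2}\le0$. This forces $(\bar x,p_1+p_2)=(0,0)$.
\end{proof}

\subsection{Maximal monotone operators with a gap in their domain}
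In the next proof, the use of two branches in an extra scalar variable, the averaging of the two resulting inequalities, and the rank one perturbation follow Yang \cite{Y} and Bo\c t \cite{Bot}. Their obstruction to filling the gap uses infinitely many triangular blocks in the duality of $c_0$ with $\ell^1$. Ours comes from Lemma \ref{tail}, which needs only a James system.

\begin{theorem}\label{hole}
Let $C\subset X$ be a closed convex set that is not boundedly weakly compact. There are a maximal monotone operator $A$ and a functional $v^*\in X^*$ such that:
\begin{enumerate}
\item[\rm(1)] $D(A)$ is a bounded subset of $C$, and its closure is disconnected;
\item[\rm(2)] for every $\delta>0$, the sum of $A$ and the positive rank one operator $B_\delta x=\delta\bk x{v^*}v^*$ is not maximal monotone.
\end{enumerate}
There is also a maximal monotone operator on $X$ whose range has disconnected closure.
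\end{theorem}
\begin{proof}
\emph{Step 1: coordinates.} Take a James system $(e_n',f_n')$ with $e_n'\in C$. Put
\[
v=\tfrac18(e'_1-e'_2),\qquad v^*=8(f'_1-f'_2),\qquad Y=\ker v^*.
\]
Since $\bk v{v^*}=1$, we can identify $X=\R v\oplus Y$ with $\R\times Y$, and $X^*$ with $\R\times Y^*$. The pairing of $(t,y)$ with $(\tau,q)$ is $t\tau+\bk yq$. The sequences $e_n=\frac12e'_{n+1}$ and $f_n=2f'_{n+1}|_Y$ form a James system in $Y$. Let $\Delta\subset Y$ be its simplex. Then
\[
\tfrac14(e_1'+e_2')+[-2,2]v+\Delta\subset C.
\]
A translation changes $B_\delta$ only by a constant. So it is enough to construct $A$ with $D(A)\subset[-2,2]\times\Delta$.

\emph{Step 2: a monotone set.} For $n\ge0$ put
\[
F_n(s)=(s+16^{-n-2})^{-1/2},\qquad P_n=P_{F_n},\qquad\kappa_n=\int_0^1F_n.
\]
The functions $F_n$ are smooth, convex and decreasing on $[0,1]$. They increase with $n$ to $s^{-1/2}$, and $2-4^{-n-1}\le\kappa_n\le2$. Let $N_\Delta(a)\subset Y^*$ be the normal cone of $\Delta$ at $a$, and define
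\[
W_n=\{(a,\nu-P_na);\ a\in\Delta,\ \nu\in N_\Delta(a)\}.
\]
Let $(a,p)\in W_n$ and $(b,p')\in W_k$, with $n\le k$. Using the monotonicity of $N_\Delta$, the inequality $F_k\ge F_n$, and Lemma \ref{tail}(1) and (3), we get
\begin{equation}\label{almost}
\bk{a-b}{p-p'}\ge\bk a{P_kb}+\bk b{P_na}-\kappa_n-\kappa_k\ge\kappa_n-\kappa_k.
\end{equation}
The right side is $0$ if $n=k$, and it is at least $-4^{-n-1}$ if $n<k$.

Put $t_n=1+2^{-n}$ and $\tau_n=2^{-n}$, and define subsets of $\R^2$ by
\[
\Gamma_0=\{\pm(2,\tau);\ \tau\ge1\},\qquad\Gamma_n=\{\pm(t_n,\tau_n)\}\quad(n\ge1).
\]
Each $\Gamma_n$ is monotone. If $(t,\tau)\in\Gamma_n$ and $(t',\tau')\in\Gamma_k$ with $n<k$, then $t-t'$ and $\tau-\tau'$ have the same sign, and both have modulus at least $2^{-n-1}$. Their product is thus at least $4^{-n-1}$. Together with (\ref{almost}), this shows that
\[
G=\bigcup_{n\ge0}\big\{\big((t,a),(\tau,p)\big);\ (t,\tau)\in\Gamma_n,\ (a,p)\in W_n\big\}
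\]
is monotone. Let $A$ be any maximal monotone extension of $G$.

\emph{Step 3: the domain.} Let $((t,y),(\tau,q))\in A$. Comparing with the points of $G$ that come from the two unbounded rays of $\Gamma_0$, we see that $|t|\le2$.

Suppose that $y\notin\Delta$. Since $N_\Delta$ is maximal monotone \cite{R2}, the point $(y,0)$ is not monotonically related to it. So $\bk{y-a}\nu>0$ for some $a\in\Delta$ and $\nu\in N_\Delta(a)$. Using large multiples of $\nu$ in $W_0$ then contradicts the monotonicity of $A$. Hence $y\in\Delta$.

For $n\ge1$ and $(a,p)\in W_n$, we have the two inequalities
\begin{equation}\label{two}
\begin{aligned}
(t-t_n)(\tau-\tau_n)+\bk{y-a}{q-p}&\ge0,\\
(t+t_n)(\tau+\tau_n)+\bk{y-a}{q-p}&\ge0.
\end{aligned}
\end{equation}
Suppose that $|t|\le1$. Averaging them with the weights $\frac{t_n+t}{2t_n}$ and $\frac{t_n-t}{2t_n}$ eliminates $\tau$, and gives
\[
\bk{y-a}{q-p}\ge-\frac{(t_n^2-t^2)\tau_n}{t_n}\ge-t_n\tau_n.
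\]
Take $a=a_N=(1-\eps)y+\eps e_N$ and $p=-P_na_N$, where $0<\eps<1$. By Lemma \ref{tail}(1),
\[
\eps\|q\|\,{\rm diam}\,\Delta+\bk y{P_na_N}-\kappa_n\ge-t_n\tau_n.
\]
Let $N\to\infty$ and then $n\to\infty$. By Lemma \ref{tail}(2) and (\ref{root}), we obtain
\[
\eps\|q\|\,{\rm diam}\,\Delta\ge\sqrt\eps,
\]
which is false for small $\eps$. Hence $D(A)\subset\{1<|t|\le2\}\times\Delta$. Both signs of $t$ occur in $G$, and (1) follows.

\emph{Step 4: the sum.} In our coordinates $B_\delta(t,y)=(\delta t,0)$. Fix $n\ge1$ with $t_n\tau_n\le\delta$, and fix $(a,p)\in W_n$. For $((t,y),(\tau,q))\in A$, the arithmetic mean of the inequalities (\ref{two}) is $t\tau+t_n\tau_n+\bk{y-a}{q-p}\ge0$. Since $|t|>1$, it follows that
\[
t(\tau+\delta t)+\bk{y-a}{q-p}\ge\delta t^2-t_n\tau_n\ge0.
\]
So $((0,a),(0,p))$ is monotonically related to $A+B_\delta$, while $(0,a)\notin D(A)$. This proves (2).

Finally, exchanging the coordinates $t$ and $\tau$ is a linear bijection of $X\times X^*$ that preserves the pairing. It carries $A$ to a maximal monotone operator whose range lies in $\{|\tau|>1\}$ and contains points with both signs of $\tau$.
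\end{proof}

\subsection{Linear operators that are not of type (D)}
A maximal monotone operator $A$ is of type (D) if and only if
\begin{equation}\label{NI}
\inf_{(x,p)\in A}\bk{x-\xi}{p-q}\le0\quad\hbox{for all }(\xi,q)\in X^{**}\times X^*
\end{equation}
(see \cite{MS2,BY}). This condition is invariant under translations of the graph. The triangular pattern used below goes back to Gossez's operator on $\ell^1$ \cite{Go}.

\begin{proposition}\label{typeD}
Every nonreflexive Banach space carries a maximal monotone operator with linear graph that is not of type (D).
\end{proposition}
\begin{proof}
Take a James system, and put $p_n=-f_n-f_{n+1}$ and $z_n=(e_n,p_n)$. Then $[z_n,z_k]=-2$ for all $n,k$, including $n=k$. Hence $[\cdot,\cdot]$ vanishes on the linear span of the $z_n-z_1$, and this span is monotone. By Zorn's lemma it lies in a subspace $M\subset Z$ that is maximal among monotone linear subspaces. If $z$ is monotonically related to $M$, then $M+\R z$ is monotone by homogeneity. So $M$ is maximal monotone.

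The translate $A=M+z_1$ contains every $z_n$. Since $\bk{e_n}{p_n}=-1$, we have
\[
\bk{x-e_n}p-\bk x{p_n}\ge1\quad\hbox{for all }(x,p)\in A\hbox{ and all }n.
\]
Let $(\xi,q)\in X^{**}\times X^*$ be a weak$^*$ cluster point of $(z_n)$. The functional $q$ vanishes at every $e_k$, so $\bk\xi q=0$. In the limit we get $\bk{x-\xi}{p-q}\ge1$ on $A$. Thus (\ref{NI}) fails for $A$, and therefore for $M$.
\end{proof}

\section{The range of the variational principle}
\begin{theorem}\label{main}
Let $C$ be a nonempty closed convex subset of a real Banach space $X$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $C$ is boundedly weakly compact.
\item[\rm(b)] Whenever $L$ is ASD with $\Dom L\subset C$, $\Lambda$ is skew-adjoint, and \eqref{H} holds, the functional $L(x,\Lambda x)$ attains its infimum, and this infimum is zero.
\item[\rm(c)] Whenever $L$ is ASD with $\Dom L\subset C$, and \eqref{H} holds with $\Lambda=0$, we have
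\[
\inf_{(x,p)\in X\times X^*}\{L(x,p)+\bk xp\}=0.
\]
\item[\rm(d)] Whenever $A,B$ are maximal monotone, $D(A)\subset C$, and $D(A)\cap{\rm int}\,D(B)\neq\emptyset$, the sum $A+B$ is maximal monotone.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (a) implies (b) by Corollary \ref{principle}, and it implies (d) by Proposition \ref{sum}. Clearly (b) implies (c).

If (a) fails, then $C$ contains the simplex of a James system by Lemma \ref{james}, and (c) fails by Theorem \ref{total}. So does (d), by Theorem \ref{hole}: the operator $B_\delta$ is the derivative of a continuous convex function, so it is maximal monotone with domain $X$.
\end{proof}

\begin{corollary}\label{reflexive}
For a real Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[\rm(1)] $X$ is reflexive.
\item[\rm(2)] $\inf_xL(x,0)=0$ for every ASD Lagrangian $L$ such that $L-Q$ is bounded.
\item[\rm(3)] The sum of two maximal monotone operators satisfying (\ref{CQ}) is always maximal monotone.
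\item[\rm(4)] The domain of every maximal monotone operator has convex closure.
\item[\rm(5)] The range of every maximal monotone operator has convex closure.
\item[\rm(6)] Every maximal monotone operator is of type (D).
\end{enumerate}
In (3) it is enough to test operators with bounded domain against positive operators of rank one. In (6) it is enough to test operators with linear graph.
\end{corollary}
\begin{proof}
Suppose that $X$ is reflexive. Then (2) and (3) follow from Theorem \ref{main} with $C=X$. Properties (4) and (5) are classical (see \cite{Si}), and (\ref{NI}) is immediate from maximality.

Suppose that $X$ is not reflexive. Then (2) fails by Theorem \ref{sharp}(1). Properties (3), (4) and (5) fail by Theorem \ref{hole} with $C=X$, and (6) fails by Proposition \ref{typeD}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBWY} H. H. Bauschke, J. M. Borwein, X. Wang, L. Yao, \emph{Construction of pathological maximally monotone operators on non-reflexive Banach spaces}, Set-Valued Var. Anal. 20 (2012); arXiv:1108.1463.
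\bibitem{Bo} J. M. Borwein, \emph{Fifty years of maximal monotonicity}, Optim. Lett. 4 (2010), 473--490.
\bibitem{BY} J. M. Borwein, L. Yao, \emph{Recent progress on monotone operator theory}, arXiv:1210.3401.
\bibitem{Bot} R. I. Bo\c t, \emph{Failure of Rockafellar's sum conjecture via an explicit non-(FPV) operator}, arXiv:2609.13906 (2026).
\bibitem{BE} H. Brezis, I. Ekeland, \emph{Un principe variationnel associ\'e \`a certaines \'equations paraboliques}, C. R. Acad. Sci. Paris S\'er. A 282 (1976).
\bibitem{BS} O. Bueno, B. F. Svaiter, \emph{A non-type (D) operator in $c_0$}, arXiv:1103.2349.
\bibitem{BuS} R. S. Burachik, B. F. Svaiter, \emph{Maximal monotonicity, conjugation and the duality product}, Proc. Amer. Math. Soc. 131 (2003); arXiv:0802.1654.
\bibitem{G1} N. Ghoussoub, \emph{Anti-selfdual Lagrangians: Variational resolutions of non self-adjoint equations and dissipative evolutions}, arXiv preprint, March 2005. Statement numbers refer to this version.
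\bibitem{G2} N. Ghoussoub, \emph{Self-dual Partial Differential Systems and Their Variational Principles}, Springer, 2009.
\bibitem{GMZ} N. Ghoussoub, A. Moameni, R. Z\'arate S\'aiz, \emph{Homogenization of maximal monotone vector fields via selfdual variational calculus}, arXiv:1001.3434.
\bibitem{Go} J.-P. Gossez, \emph{On the range of a coercive maximal monotone operator in a nonreflexive Banach space}, Proc. Amer. Math. Soc. 35 (1972), 88--92.
\bibitem{Gr} A. Grothendieck, \emph{Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux}, Amer. J. Math. 74 (1952).
\bibitem{J} R. C. James, \emph{Weak compactness and reflexivity}, Israel J. Math. 2 (1964).
\bibitem{LZ} W. Long, Y. Zhang, C. Li, Z. Wen, \emph{MECA: A mechanism-centered agent for constructing well-specified and valuable mathematical conjectures}, arXiv:2607.27709 (2026).
\bibitem{MS1} M. Marques Alves, B. F. Svaiter, \emph{Br\o ndsted--Rockafellar property and maximality of monotone operators representable by convex functions in non-reflexive Banach spaces}, J. Convex Anal. 15 (2008); arXiv:0802.1895.
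\bibitem{MS2} M. Marques Alves, B. F. Svaiter, \emph{On Gossez type (D) maximal monotone operators}, J. Convex Anal. 17 (2010); arXiv:0903.5332.
\bibitem{Pe} J.-P. Penot, \emph{Autoconjugate functions and representations of monotone operators}, Bull. Austral. Math. Soc. 67 (2003).
\bibitem{Pt} V. Pt\'ak, \emph{Biorthogonal systems and reflexivity of Banach spaces}, Czechoslovak Math. J. 9 (1959).
\bibitem{R1} R. T. Rockafellar, \emph{On the maximality of sums of nonlinear monotone operators}, Trans. Amer. Math. Soc. 149 (1970), 75--88.
\bibitem{R2} R. T. Rockafellar, \emph{On the maximal monotonicity of subdifferential mappings}, Pacific J. Math. 33 (1970).
\bibitem{Si} S. Simons, \emph{From Hahn--Banach to Monotonicity}, 2nd ed., Lecture Notes in Math. 1693, Springer, 2008.
\bibitem{SZ} S. Simons, C. Z\u alinescu, \emph{Fenchel duality, Fitzpatrick functions and maximal monotonicity}, J. Nonlinear Convex Anal. 6 (2005).
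\bibitem{Sv} B. F. Svaiter, \emph{Fixed points in the family of convex representations of a maximal monotone operator}, Proc. Amer. Math. Soc. 131 (2003).
\bibitem{Y} W. Yang, \emph{Nonmaximal sums of maximally monotone operators under Rockafellar's constraint qualification}, arXiv:2609.10487 (2026).
\end{thebibliography}
\end{document}
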